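# An Elementary Proof that Clique-Guarded Counting Terms Have Bounded Graph Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Bergerem, Lange, and Schweikardt [MFCS 2026] proved that the counting terms of clique-guarded first-order logic with counting ($\mathsf{cgFOC}$) have bounded graph dimension on nowhere dense classes of relational structures, with a computable bound on effectively nowhere dense classes. We give a short proof of this theorem that starts from the definitions and yields an explicit bound. It uses only elementary linear algebra, convexity, and a union bound. In particular, it needs neither Gaifman's theorem, nor Feferman–Vaught decompositions, nor uniform quasi-wideness.

## 1 Introduction

On sparse structures, first-order logic ($\mathsf{FO}$) defines only set systems of bounded *Vapnik–Chervonenkis (VC) dimension*. Grohe and Turán [10] showed this for classes of bounded local clique-width, and Adler and Adler [1] showed it for all nowhere dense graph classes. Pilipczuk, Siebertz, and Toruńczyk [14] made the latter bound effective by combining the locality of $\mathsf{FO}$ with *uniform quasi-wideness*, a Ramsey-type property of nowhere dense classes.

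**First-order logic with counting.** The logic $\mathsf{FOC}$ of Kuske and Schweikardt [12] has integer-valued counting terms, which can be compared using numerical predicates. Van Bergerem, Lange, and Schweikardt [2] introduced its fragment $\mathsf{cgFOC}$, in which the free variables of each comparison must be interpreted by a clique of the Gaifman graph. Evaluation algorithms for this fragment are given in [2, 3]. The main result of [2] concerns the *graph dimension*, a version of the VC dimension for integer-valued functions that is used in multiclass learning.

**Theorem 1** ([2, Theorem 1]). *Let $\mathcal C$ be a nowhere dense graph class. There is a function $f\colon\mathsf{cgFOC}\to\mathbb N$ such that every $\mathsf{cgFOC}$ counting term $t(\bar x,\bar y)$ has graph dimension at most $f(t)$ in every $\sigma$-structure $\mathcal A$ with $\sigma\supseteq\sigma(t)$ and $G_{\mathcal A}\in\mathcal C$. If $\mathcal C$ is effectively nowhere dense, then $f$ can be chosen to be computable.*

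The proof in [2] has two parts. The first bounds the rank of the matrix of values of $t$ between two sets that are far apart once a few vertices are deleted. It translates $\mathsf{cgFOC}$ formulas to $\mathsf{FO}$, removes the separating vertices one by one while rewriting the structure and the formula, and passes to Gaifman normal form. It then runs an induction over distance patterns, using Feferman–Vaught decompositions and inclusion–exclusion. The second part finds suitable sets by invoking uniform quasi-wideness for tuples from [14].

**Our contributions.** We prove Theorem 1 without any of these tools.

In Section 3, we obtain the rank bound by a single induction on the expression, in which the structure and the separator never change. To handle a variable $z$ bound by $\exists$ or $\#$, we cut the universe halfway between the two sets. On one half, $z$ becomes a row variable, and on the other half, it becomes a column variable. The cut does not depend on the values of the other variables, so no inclusion–exclusion is needed.

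In Section 4, we show by a greedy procedure that a bounded set of vertices separates *most* pairs from two given families. In Section 5, a counting argument shows that this weak form of separation is enough for Theorem 1.

**Related techniques.** The idea of bounding the rank is due to [2], and Lemma 3 is a version of their Lemma 15 with a new proof. We also follow [2] in viewing guarded predicates as relations on cliques and in subtracting the shattering witness from the matrix. Halving a radius at each quantifier is a familiar device in locality arguments; see, e.g., the local types in [8, 9].

Lemma 4 is an explicit variant of a separator theorem of Nešetřil and Ossona de Mendez [13, Theorem 42]; see [6] for a weighted analogue on dense classes. Our proof of it adapts a known method for finding minors by sampling from paths of low congestion. This method appears in the work of Biswal, Lee, and Rao [5], and we use the *almost-embeddings* of Korhonen and Lokshtanov [11] and of Bonnet et al. [7]. Lemma 2(c) is a weak form of the linear case of the zero-pattern bound in [15]. Everything needed for Theorem 1 is proved below.

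## 2 Preliminaries

We write $[n]:=\{1,\dots,n\}$, and $|\bar v|$ is the length of a tuple $\bar v$.

**Graphs and Sparse Graph Classes.** Graphs are finite, simple, and undirected. The length of a path is its number of edges, and it may be $0$. A *clique* is a possibly empty set of pairwise adjacent vertices. Two vertex sets $V,W$ of a graph $G$ are *$r$-separated by* a set $S$ if $G-S$ has no path of length at most $r$ from $V\setminus S$ to $W\setminus S$. For vertices and tuples, this notion refers to their sets of entries.

The complete graph $K_p$ is a *depth-$r$ minor* of $G$ if $G$ has $p$ disjoint connected subgraphs of radius at most $r$, any two of which are joined by an edge. A graph class $\mathcal C$ is *nowhere dense* if, for some $g\colon\mathbb N\to\mathbb N_{\ge1}$ and all $r$, every graph in $\mathcal C$ excludes $K_{g(r)}$ as a depth-$r$ minor. It is *effectively nowhere dense* if $g$ can be chosen to be computable.

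**Relational Structures.** Signatures are finite and relational. A structure $\mathcal A$ has a finite non-empty universe $A$. Its *Gaifman graph* $G_{\mathcal A}$ has vertex set $A$, and two distinct elements are adjacent if they occur together in a tuple of some relation of $\mathcal A$.

**Clique-Guarded First-Order Logic with Counting.** The *expressions* of $\mathsf{cgFOC}$ are its formulas and counting terms, which are generated as follows.

1. The atoms $x_1=x_2$ and $R(\bar x)$ are formulas. If $\varphi,\psi$ are formulas, then so are $\neg\varphi$, $(\varphi\lor\psi)$, and $\exists z\,\varphi$.
2. Integers are counting terms, and so are sums and products of counting terms. If $\varphi$ is a formula and $z_1,\dots,z_m$ are distinct variables, where $m\ge0$, then $\#(z_1,\dots,z_m).\varphi$ is a counting term.
3. Let $\mathsf P$ name a subset of $\mathbb Z^m$, let $t_1,\dots,t_m$ be counting terms, and let $Z$ be the set of their free variables. Let $R_1(\bar z_1),\dots,R_h(\bar z_h)$, where $h\ge0$, be atoms such that any two distinct variables of $Z$ occur together in one of them. Then $\bigwedge_{i=1}^hR_i(\bar z_i)\land\mathsf P(t_1,\dots,t_m)$ is a formula, which we call a *guarded comparison*.

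The term $\#(z_1,\dots,z_m).\varphi$ binds $z_1,\dots,z_m$ and counts the tuples in $A^m$ that satisfy $\varphi$. The other constructs have their usual meaning, and formulas take the values $0$ and $1$. In particular, $\#().\varphi$ has the same value as $\varphi$.

For an expression $\xi$, we let $|\xi|$ be its length as a word and $\sigma(\xi)$ its set of relation symbols. The notation $\xi(\bar x,\bar y)$ means that $\bar x\bar y$ is a tuple of distinct variables that includes all free variables of $\xi$. We write $[\![\xi(\bar v,\bar w)]\!]^{\mathcal A}$ for the value of $\xi$ in $\mathcal A$ at $\bar v,\bar w$.

A counting term $t(\bar x,\bar y)$ *graph shatters* distinct tuples $\bar w_1,\dots,\bar w_n\in A^{|\bar y|}$ if there are integers $\gamma_1,\dots,\gamma_n$ and, for every $Y\subseteq[n]$, a tuple $\bar v_Y\in A^{|\bar x|}$ such that
$$[\![t(\bar v_Y,\bar w_j)]\!]^{\mathcal A}=\gamma_j\iff j\in Y\qquad\text{for all }j\in[n].\tag{1}$$
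The *graph dimension* of $t(\bar x,\bar y)$ in $\mathcal A$ is the largest $n$ for which such tuples exist.

**Matrices.** Ranks are taken over $\mathbb R$, and $\odot$ denotes the entrywise product. The *zero set* of a row is the set of column indices at which it vanishes.

**Lemma 2.** *Let $M,M'$ be matrices of the same shape with ranks at most $k$ and $k'$, respectively.*

- *(a) We have $\operatorname{rank}(M+M')\le k+k'$ and $\operatorname{rank}(M\odot M')\le kk'$.*
- *(b) If $M$ is a $0/1$ matrix, then it has at most $2^k$ distinct columns and at most $2^k$ distinct rows.*
- *(c) If $M$ has at most $n$ columns, then its rows have at most $(n+1)^k$ distinct zero sets.*

*Proof.* (a) Write $M$ and $M'$ as sums of $k$ and $k'$ matrices of rank at most $1$. The entrywise product of two such matrices again has rank at most $1$.

(b) Choose at most $k$ rows that span the row space. A column is determined by its entries in these rows. The argument for rows is symmetric.

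(c) Given a row, choose a basis among the columns at which it vanishes. The row vanishes at exactly those columns that lie in the span of this basis. Hence, its zero set is determined by a set of at most $k$ column indices. ∎

## 3 A Rank Bound for Clique-Guarded FOC

For an expression $\xi(\bar x,\bar y)$ and sets $V,W\subseteq A$, let $M^\xi_{\mathcal A}(V/W)$ be the matrix with rows $\bar v\in V^{|\bar x|}$, columns $\bar w\in W^{|\bar y|}$, and entries $[\![\xi(\bar v,\bar w)]\!]^{\mathcal A}$. For $\ell,s\ge1$, we set
$$T(0,s):=1,\qquad T(\ell,s):=(2s^\ell)^\ell+5^{T(\ell-1,s)}.$$

**Lemma 3.** *Let $\xi(\bar x,\bar y)$ be a $\mathsf{cgFOC}$ expression with $|\xi|\le\ell$, let $\mathcal A$ be a structure whose signature contains $\sigma(\xi)$, and let $s\ge1$. If $V,W\subseteq A$ are $2^\ell$-separated in $G_{\mathcal A}$ by a set $S$ of size at most $s$, then $\operatorname{rank}M^\xi_{\mathcal A}(V/W)\le T(\ell,s)$.*

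*Proof.* We fix $\mathcal A$ and $S$ and use induction on $\ell$, simultaneously for all $\xi,\bar x,\bar y,V,W$. There is no expression of length $0$, so let $\ell\ge1$ and $k:=T(\ell-1,s)\ge1$. Variables that are not free in $\xi$ only cause rows or columns to be repeated. We may therefore assume that $\bar x\bar y$ consists of exactly the free variables of $\xi$. In particular, $|\bar x\bar y|\le\ell$.

*Case 1: $\xi$ is an integer, an atom, or a guarded comparison.* Call a function $F(\bar x',\bar y')$ of subtuples of $\bar x$ and $\bar y$ a *clique function* if it vanishes whenever its arguments do not form a clique in $G_{\mathcal A}$.

Suppose that $F(\bar v',\bar w')\ne0$ for tuples $\bar v'$ over $V$ and $\bar w'$ over $W$. Then all entries of $\bar v'$ lie in $S$, or all entries of $\bar w'$ lie in $S$. Otherwise, a vertex of $V\setminus S$ would be equal or adjacent to a vertex of $W\setminus S$. Thus, the non-zero entries of the matrix $(F(\bar v',\bar w'))$ are covered by at most $s^\ell$ rows and at most $s^\ell$ columns, so its rank is at most $2s^\ell$. Regarding $F$ as a function of all of $\bar x\bar y$ does not increase the rank.

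Atoms are clique functions, and so are integers, viewed as functions without arguments. A guarded comparison is the product of its guards $R_i(\bar z_i)$ and the indicator function of the condition

> the values of the variables in $Z$ form a clique and satisfy $\mathsf P(t_1,\dots,t_m)$,

because the guards already force these values to form a clique. Hence, $\xi$ is a product of at most $\ell$ clique functions. By Lemma 2(a), its matrix has rank at most $(2s^\ell)^\ell$.

*Case 2: $\xi$ is $\neg\varphi$, $(\varphi\lor\psi)$, $(t_1+t_2)$, $(t_1\cdot t_2)$, or $\#().\varphi$.* In terms of the values $a,b$ of its immediate subexpressions, the value of $\xi$ is $1-a$, $a+b-ab$, $a+b$, $ab$, or $a$, respectively. By the induction hypothesis and Lemma 2(a), the rank is at most $(k+1)^2\le5^k$.

*Case 3: $\xi$ is $\#(z,z_2,\dots,z_m).\varphi$ or $\exists z\,\varphi$.* Let $\xi'(\bar x,\bar y,z)$ be $\#(z_2,\dots,z_m).\varphi$ or $\varphi$, respectively. Then $|\xi'|\le\ell-1$. Set $r:=2^{\ell-1}$. Let $A_1$ be the set of vertices at distance at most $r$ from $V\setminus S$ in $G_{\mathcal A}-S$, and let $A_2:=A\setminus A_1$.

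Since $V$ and $W$ are $2r$-separated by $S$, the sets $V\cup A_1$ and $W$ are $r$-separated by $S$. By the definition of $A_2$, so are $V$ and $W\cup A_2$. The induction hypothesis therefore shows that both of the following matrices have rank at most $k$:
$$N_1:=M^{\xi'}_{\mathcal A}\bigl((V\cup A_1)/W\bigr),\quad\text{with row variables }\bar xz\text{ and column variables }\bar y,$$
$$N_2:=M^{\xi'}_{\mathcal A}\bigl(V/(W\cup A_2)\bigr),\quad\text{with row variables }\bar x\text{ and column variables }\bar yz.$$
For $i\in\{1,2\}$, define a matrix $M_i$ on $V^{|\bar x|}\times W^{|\bar y|}$ by
$$(M_i)_{\bar v,\bar w}:=\sum_{c\in A_i}[\![\xi'(\bar v,\bar w,c)]\!]^{\mathcal A}.$$
Every row of $M_1$ is a sum of rows of $N_1$, and every column of $M_2$ is a sum of columns of $N_2$. So $M_1$ and $M_2$ have rank at most $k$. If $\xi$ is the counting term, then its matrix is $M_1+M_2$, which has rank at most $2k\le5^k$.

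If $\xi=\exists z\,\varphi$, then $N_1$ and $N_2$ are $0/1$ matrices. Equal columns of $N_1$ give equal columns of $M_1$, so $M_1$ has at most $2^k$ distinct columns by Lemma 2(b). Symmetrically, $M_2$ has at most $2^k$ distinct rows. Let $Q_i$ be the $0/1$ matrix whose ones mark the zeros of $M_i$. Then $Q_1$ has at most $2^k$ distinct columns and $Q_2$ has at most $2^k$ distinct rows, so both have rank at most $2^k$. The matrix of $\xi$ is the all-ones matrix minus $Q_1\odot Q_2$, and its rank is at most $1+4^k\le5^k$. ∎

## 4 Separators in Nowhere Dense Classes

Sparsity enters our proof only through the next lemma. For $p,r,c\ge1$, we set
$$s_0(p,r,c):=(r+1)^2\,p^8\,c^{\,p^4}.$$

**Lemma 4.** *Let $p,r,c\in\mathbb N_{\ge1}$, and let $G$ exclude $K_p$ as a depth-$3r$ minor. Let $(a_i)_{i\in I}$ and $(b_j)_{j\in J}$ be finite non-empty families of vertices, with repetitions allowed. Then there is a set $S$ of at most $s_0(p,r,c)$ vertices that $r$-separates $a_i$ and $b_j$ for all but at most $|I||J|/c$ pairs $(i,j)\in I\times J$.*

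For the proof, we need a way of recognising shallow clique minors. An *$r$-almost-embedding* $\pi$ of a graph $H$ into $G$ maps the vertices of $H$ to vertices of $G$, not necessarily injectively, and each edge $uv$ to a path of length at most $r$ between $\pi(u)$ and $\pi(v)$. Edges without a common endpoint must be mapped to vertex-disjoint paths.

**Lemma 5** (cf. [7, 11]). *If the complete bipartite graph $K_{p^2,p^2}$ has an $r$-almost-embedding into $G$, then $K_p$ is a depth-$3r$ minor of $G$.*

*Proof.* Let $H$ arise from the complete graph on $[p]$ by replacing each edge with a path of four edges. Then $H$ is bipartite, with sides of sizes $p+\binom p2$ and $2\binom p2$. So $H$ is a subgraph of $K_{p^2,p^2}$ and has an $r$-almost-embedding $\pi$ into $G$.

For $u\in[p]$, let $B_u$ be the union of $\pi(u)$ and the images of the edges of $H$ at $u$. Within $B_u$, every vertex has distance at most $r$ from $\pi(u)$. For $u<v$, let $C_{uv}$ be the union of the images of the two middle edges of the path that replaces $uv$. It is connected, has at most $2r$ edges, and meets both $B_u$ and $B_v$.

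By the disjointness condition on $\pi$, the graphs $B_u$ are pairwise disjoint, the graphs $C_{uv}$ are pairwise disjoint, and $C_{uv}$ avoids $B_w$ for all $w\notin\{u,v\}$. In each $C_{uv}$, choose a shortest path from $B_u$ to $B_v$. Its inner vertices lie outside $B_u\cup B_v$. Now add each such path, without its last vertex, to the corresponding $B_u$. The resulting $p$ subgraphs are disjoint and connected, they have radius at most $3r$, and any two are joined by an edge. ∎

*Proof of Lemma 4.* Let $q:=p^2$ and $D:=(r+1)q^4c^{q^2}$. After repeating every $a_i$ exactly $D$ times, we may assume that $\kappa:=|I||J|/D$ is a positive integer.

We process the pairs $(i,j)$ one after the other and assign paths to some of them, which we call *routed*. A vertex is *full* once it lies on the paths of $\kappa$ routed pairs. When $(i,j)$ is processed, we check whether there is a path of length at most $r$ from $a_i$ to $b_j$ with no full vertex. If so, we assign one such path to $(i,j)$.

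Let $S$ be the set of vertices that are full at the end. Each path has at most $r+1$ vertices, so $\kappa|S|\le(r+1)|I||J|$. This gives $|S|\le(r+1)D=s_0(p,r,c)$. If $(i,j)$ is not routed, then $S$ $r$-separates $a_i$ and $b_j$. It remains to show that the fraction $\rho$ of routed pairs is at most $1/c$.

Suppose that $\rho>1/c$. Draw $i_1,\dots,i_q\in I$ and $j_1,\dots,j_q\in J$ uniformly and independently. Let $\chi(i,j)\in\{0,1\}$ indicate whether $(i,j)$ is routed. By two applications of the convexity of $x\mapsto x^q$, as in the Kővári–Sós–Turán argument, the probability that all pairs $(i_\alpha,j_\beta)$ are routed is
$$\mathbb E_{i_1,\dots,i_q}\Bigl[\Bigl(\mathbb E_j\prod_{\alpha=1}^q\chi(i_\alpha,j)\Bigr)^{q}\Bigr]\ \ge\ \Bigl(\mathbb E_j\bigl[(\mathbb E_i\,\chi(i,j))^q\bigr]\Bigr)^{q}\ \ge\ \rho^{q^2}\ >\ c^{-q^2}.$$

For $\alpha\ne\alpha'$ and $\beta\ne\beta'$, the pairs $(i_\alpha,j_\beta)$ and $(i_{\alpha'},j_{\beta'})$ are independent. Say that they *collide* if both are routed and their paths meet. The path of the first pair has at most $r+1$ vertices, each of which lies on the paths of at most $\kappa$ pairs. Hence, the two pairs collide with probability at most $(r+1)/D$. The probability that any collision occurs is thus at most $q^4(r+1)/D=c^{-q^2}$.

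Consequently, for some outcome, all pairs $(i_\alpha,j_\beta)$ are routed and there is no collision. Their paths form an $r$-almost-embedding of $K_{q,q}$. By Lemma 5, this contradicts the assumption on $G$. ∎

## 5 Graph Dimension on Nowhere Dense Classes

We now combine Lemmas 3 and 4. A graph-shattered set of size $n$ gives a matrix whose rows have $2^n$ different zero sets. We show that, apart from a few exceptional entries per row on average, the matrix is made up of blocks of small rank, and these have too few zero sets.

*Proof of Theorem 1.* Let $g$ witness that $\mathcal C$ is nowhere dense. For an expression $t$, set
$$\ell:=|t|,\qquad r:=2^\ell,\qquad p:=g(3r),\qquad s:=\ell^2\,s_0(p,r,8\ell^2),\qquad k:=T(\ell,s)+1,$$
and let $f(t):=256k^2$. If $g$ is computable, then so is $f$.

Let $G_{\mathcal A}\in\mathcal C$, and suppose that the counting term $t(\bar x,\bar y)$ graph shatters $\bar w_1,\dots,\bar w_n$ in $\mathcal A$, where $n\ge1$. Choose $\gamma_j$ and $\bar v_Y$ as in (1), and define a matrix $M$ by
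$$M_{Y,j}:=[\![t(\bar v_Y,\bar w_j)]\!]^{\mathcal A}-\gamma_j\qquad\text{for }Y\subseteq[n],\ j\in[n].$$
The zero set of row $Y$ is $Y$. Deleting the coordinates of all variables that are not free in $t$ leaves $M$ unchanged, so we may assume that $|\bar x|,|\bar y|\le\ell$. Some tuples may now coincide, which does not matter below.

For each of the at most $\ell^2$ choices of a coordinate of $\bar x$ and a coordinate of $\bar y$, apply Lemma 4 with $c=8\ell^2$ to the corresponding entries of $(\bar v_Y)_{Y\subseteq[n]}$ and $(\bar w_j)_{j\in[n]}$. Let $S$ be the union of the resulting sets. Then $|S|\le s$, and the sets
$$E_Y:=\{j\in[n]:\bar v_Y\text{ and }\bar w_j\text{ are not }r\text{-separated by }S\}$$
satisfy
$$2^{-n}\sum_{Y\subseteq[n]}|E_Y|\le n/8.\tag{2}$$

For $E\subseteq[n]$, let $\mathcal F_E:=\{Y\subseteq[n]:E_Y=E\}$. Let $V$ consist of the entries of the tuples $\bar v_Y$ with $Y\in\mathcal F_E$, and let $W$ consist of the entries of the tuples $\bar w_j$ with $j\notin E$. Then $V$ and $W$ are $r$-separated by $S$.

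The submatrix of $M$ on $\mathcal F_E\times([n]\setminus E)$ arises from $M^t_{\mathcal A}(V/W)$ by selecting rows and columns, possibly with repetitions, and subtracting a matrix whose rows are all equal. By Lemma 3, its rank is at most $k$. Its row $Y$ has zero set $Y\setminus E$, so there are at most $(n+1)^k$ possibilities for $Y\setminus E$ by Lemma 2(c). There are at most $2^{|E|}$ possibilities for $Y\cap E$, and hence
$$|\mathcal F_E|\le2^{|E|}(n+1)^k.\tag{3}$$

Using (2) and the convexity of $x\mapsto4^{-x}$, and then (3), we obtain
$$2^n\,4^{-n/8}\ \le\ \sum_{Y\subseteq[n]}4^{-|E_Y|}\ =\ \sum_{E\subseteq[n]}|\mathcal F_E|\,4^{-|E|}\ \le\ (n+1)^k\sum_{E\subseteq[n]}2^{-|E|}\ =\ (n+1)^k\,(3/2)^n.$$
Taking eighth powers gives $(2^{14}/3^8)^n\le(n+1)^{8k}$. We have $2^{14}/3^8>2$ and $n+1\le(1+\sqrt n)^2\le4^{\sqrt n}$. It follows that $n\le16k\sqrt n$, that is, $n\le256k^2=f(t)$. ∎

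## 6 Final Remarks

A set shattered by a formula $\varphi$ is graph shattered by $\#().\varphi$, with all $\gamma_j=1$. Our argument therefore also gives an elementary proof of the computable VC-dimension bounds for $\mathsf{FO}$ [14], for $\mathsf{FOC}_1$ [4], and for $\mathsf{cgFOC}$ [2] on effectively nowhere dense classes. We have not tried to optimise $f$, which is a tower of exponentials of height $O(|t|)$.

In addition to Theorem 1, the paper [2] bounds the *ladder index* of counting terms. The counting argument of Section 5 needs exponentially many rows, so it does not apply to ladders. However, Lemma 3 also shortens the proof of that result, provided that uniform quasi-wideness is kept as an ingredient. Appendix A gives the details.

## A Details Omitted in Section 6

This appendix is not used in the proof of Theorem 1. It follows the derivation of [2, Theorem 14], with Lemma 3 supplying the rank bound.

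A *$t$-ladder* of length $L$ consists of tuples $\bar v_1,\dots,\bar v_L,\bar w_1,\dots,\bar w_L$ and integers $\gamma_1,\dots,\gamma_L$ such that $[\![t(\bar v_i,\bar w_j)]\!]^{\mathcal A}=\gamma_j$ if and only if $i\le j$. We use uniform quasi-wideness for tuples in the following form.

**Theorem 6** ([14, Theorem 2.9]). *From $p,r,d\in\mathbb N$, one can compute a number $s\ge1$ and a polynomial $N$ with the following property. If $G$ excludes $K_p$ as a depth-$18r$ minor and $m\in\mathbb N$, then every set of at least $N(m)$ tuples from $V(G)^d$ contains $m$ tuples that are pairwise $r$-separated by one common set of size at most $s$.*

**Corollary 7** ([2, Theorem 14]). *From a $\mathsf{cgFOC}$ counting term $t$ and $p\in\mathbb N$, one can compute a bound on the length of $t$-ladders in all structures whose Gaifman graph excludes $K_p$ as a depth-$(18\cdot2^{|t|})$ minor.*

*Proof.* Let $\ell:=|t|$ and $r:=2^\ell$. As before, we may assume that $\bar x\bar y$ consists of exactly the free variables of $t$. Take $s$ and $N$ from Theorem 6 for $d:=|\bar x\bar y|$, and set $k:=T(\ell,s)+1$.

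Suppose there is a $t$-ladder of length at least $N(2k+2)$. Its tuples $\bar v_i$ are distinct, since $\bar w_i$ distinguishes $\bar v_i$ from every $\bar v_{i'}$ with $i'>i$. By Theorem 6, there are indices $j_1<i_1<\dots<j_{k+1}<i_{k+1}$ whose tuples $\bar v_i\bar w_i$ are pairwise $r$-separated by one set of size at most $s$.

Apply Lemma 3 to the set $V$ of entries of the tuples $\bar v_{i_a}$ and the set $W$ of entries of the tuples $\bar w_{j_b}$. It shows that the matrix
$$\bigl([\![t(\bar v_{i_a},\bar w_{j_b})]\!]^{\mathcal A}-\gamma_{j_b}\bigr)_{a,b\in[k+1]}$$
has rank at most $k$. However, its entry $(a,b)$ is zero exactly if $a<b$. The matrix is therefore triangular with a non-zero diagonal and has rank $k+1$, a contradiction. ∎
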